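\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-1}

\begin{document}

\title{Provable security of quantum key distribution with\\
self-differencing avalanche photodiode detectors that can be blinded}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Self-differencing avalanche photodiodes are widely used for high-rate quantum key distribution (QKD). Existing rules for operating them guard against particular forms of blinding light, but give no bound on an eavesdropper's information.
Here, we prove finite-key security of BB84 against coherent attacks for a receiver that randomly attenuates its input and randomly swaps its two detectors. Each click probability is required only to be a non-decreasing function of the photon number in the present gate. The eavesdropper may choose this function anew for every gate and read all that the detectors absorb, so that blinding, superlinearity and memory of any length are allowed.
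The proof needs no minimum efficiency and no photon-number cutoff. It tolerates an error rate of 4.6\% with 29~dB of attenuation range, and 8.4\% in the limit of a wide, finely stepped range, where the underlying single-photon bound is optimal. We derive design criteria from this result.
\end{abstract}

\maketitle

Quantum key distribution (QKD) lets two users, Alice and Bob, establish a key whose secrecy can be proved without limiting the resources of an eavesdropper, Eve \cite{bb84,shor}.
A proof covers only the devices that it models, however, and the avalanche photodiodes (APDs) found in many receivers can be driven far outside the usual model.
In a blinding attack, bright light turns an APD into a device that fires only above a certain pulse energy \cite{lydersen10}.
Eve measures each signal and resends a pulse that exceeds this energy in her own basis but not when it is halved by the other. She then learns the key without causing errors.
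A milder superlinear response can be exploited in the same way \cite{lydersen11}.

Gigahertz systems often use self-differencing (SD) APDs, which subtract the output of each gate from that of the next \cite{yuan07} and can therefore cancel their own avalanches \cite{jiang}.
Koehler-Sidki \textit{et al.}\ showed that photocurrent feedback keeps a correctly set SD detector counting under continuous-wave light, and drew up best-practice criteria on that basis \cite{ks}. They later added an intensity modulator to disturb the cancellation \cite{ksim}.
Since then, pulsed light has been used to evade a photocurrent monitor \cite{wu} and to blind and control an SD detector \cite{gao}, which led to a further list of criteria.
Each list answers the illumination that was tested.

Security proofs have advanced separately.
They now allow efficiencies and dark count rates that Eve controls within known ranges \cite{tupkary,nahar}, and partial leakage from the receiver \cite{navarrete}.
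They also allow a memory that lasts a finite time after a registered click, provided that the affected rounds are disabled or discarded \cite{wang,meat}. This leaves out SD detectors, in which a cancelled avalanche alters the next gate without being registered.
For superlinear detectors, a recent study notes that only the error rate of an intercept-resend attack is known \cite{zaitsev}.
A calibrated source inside the receiver gives a proof that allows blinding, with a key rate governed by the efficiency that the source certifies \cite{maroy}.
Closest to the present work are receivers with a random attenuator. This was used by Moroder \textit{et al.}\ with trusted detectors \cite{moroder}, by Qian \textit{et al.}\ to expose faked states \cite{qian}, and by Lim \textit{et al.}\ to obtain a key rate under blinding \cite{lim}.
That key rate is asymptotic. It assumes that a blinded detector responds independently of the attenuation, and that Eve otherwise forwards only single photons.

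Here, we remove these restrictions.
We let Eve blind the detectors as she pleases, and show that a suitably weighted sum of counts still certifies how many clicks were caused by single photons.
We show that this bound is optimal in the limit of many attenuation levels, and convert it into a composable key length.
To our knowledge, this is the first security proof for a BB84 receiver that tolerates arbitrary loss together with unbounded detector nonlinearity and memory.
The work is entirely analytical.

The system under study runs BB84 with unbiased bases, $Z$ and $X$. Alice sends ideal single-photon states; we treat laser pulses later.
Bob admits two optical modes per gate, such as two polarisations.
A modulator attenuates both to a transmittance $t$, chosen at random in every gate.
An analyser then sends the mode with bit value $v$ in his chosen basis to detector $d=v\oplus y$, where $y$ is a fresh, uniformly random bit.
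This swap is a known remedy for efficiency mismatch \cite{makarov06,fung}. For a single photon it hides the bit from the detectors, as in detector-device-independent QKD \cite{gonzalez}, but such hiding fails when Eve sends many photons \cite{sajeed}.
We trust these optics, and assume that they keep their settings private and absorb the light that they remove.

To find a suitable detector model, consider first the binary SD detector of Ref.~\cite{ks}. If coherent pulses of mean photon numbers $\mu_{i-1}$ and $\mu_i$ arrive in successive gates, the second gate clicks with probability
\begin{equation}\label{eq:sd}
e^{-\eta\mu_{i-1}}\left(1-e^{-\eta\mu_i}\right),
\end{equation}
where $\eta$ is the avalanche probability per photon.
Under steady light this rises and then falls to zero. The fall is due entirely to the past, however, and more light in the present gate never makes a click less likely.
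The same holds for the fuller model of Ref.~\cite{ks}, where a click occurs when the avalanche current, less its previous value and plus a capacitive residual, exceeds the discrimination level.
If the bias feedback is slower than a gate, only the first term depends on the present light, and it grows with photon number until it saturates.

We therefore assume only the following.
Before each gate the detectors have some classical state $\xi$, independent of Bob's settings for that gate.
On receiving $m_0$ and $m_1$ photons, they click independently with probabilities $q_d(m_d|\xi)$, where
\begin{equation}\label{eq:mono}
q_d(m+1|\xi)\geq q_d(m|\xi).
\end{equation}
The state then changes in any way that depends on $\xi$, $m_0$, $m_1$ and the clicks.
Eve may read and rewrite $\xi$ between gates.
The model includes SD cancellation, bias drop, heating, dead time, afterpulsing and unequal efficiencies, for any quenching resistor and discrimination level.

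Equation~(\ref{eq:mono}) has a convenient equivalent form.
Draw $U_d$ uniformly from $(0,1]$, and let $k_d$ be the least $m$ with $q_d(m|\xi)\geq U_d$, or $\infty$ if there is none.
A detector that clicks exactly when $m_d\geq k_d$ has the required statistics.
We may thus suppose that Eve chooses two thresholds $k_d\in\{0,1,\dots,\infty\}$ before each gate and is told $m_0$ and $m_1$ after it. She can simulate the evolution of $\xi$ herself.

We now define the test.
For rounds with matching bases, let $C(t)$ be the probability that the detector assigned to Alice's bit clicks, and $F(t)$ the probability that the other one clicks, each with its value at $t=0$ subtracted. A double click counts towards both.
Bob uses the dark setting $t=0$ and a ladder $t_j=r^j$, with $j=0,\dots,J$, $0<r<1$ and $L=J(1-r)>3$.
With $\lambda=3+2\sqrt2$, define
\begin{multline}\label{eq:W}
W=\frac{1}{L-3}\Bigg[(1-r)\sum_{j=1}^{J}\frac{C(t_j)}{t_j}-3C(1)\\
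-\lambda\,\frac{1-r}{r}\sum_{j=0}^{J-1}\frac{F(t_j)}{t_j}\Bigg].
\end{multline}
Let $c_1$ ($f_1$) be the probability, at $t=1$, that exactly one photon enters the receiver, meets a detector of threshold 1, and carries the correct (false) bit.
Our first result is that, for every input state and all thresholds,
\begin{equation}\label{eq:main}
W\leq c_1-\kappa f_1,\qquad \kappa=\frac{\lambda L}{r(L-3)},
\end{equation}
with equality whenever at most one photon enters.
Multiphoton light can therefore only lower $W$, however the detectors respond to it.

Two effects are responsible.
First, Eve cannot copy Alice's state, so part of any multiphoton pulse must leave the analyser by the false output.
Second, although Eve can hide this part below a threshold at one attenuation, the weights in Eq.~(\ref{eq:W}) average over attenuations in such a way that she cannot profit from it.
We prove Eq.~(\ref{eq:main}) by quantifying the two effects in turn.

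As usual, let Alice prepare her signal by keeping one qubit of $(|00\rangle+|11\rangle)/\sqrt2$ and measuring it when Bob measures.
Bob's measurement commutes with the total photon number $N$ at his input, so we may measure $N$ first without changing anything.
Fix $N$, $k_0$, $k_1$ and an arbitrary joint state of Alice's qubit and the $N$ photons.
Let $x$ be the number of photons in the false mode before attenuation, and let $\langle\cdot\rangle$ denote the average over outcomes and over the two bases.
The photons form a spin $N/2$, with components $\hat J_{x,y,z}$, and $N-2x$ is the outcome of $2\sigma_z\hat J_z$ or $2\sigma_x\hat J_x$ according to the basis.
Hence $N-2\langle x\rangle$ is the expectation of $T=\sigma_z\hat J_z+\sigma_x\hat J_x$.
The commutation relations give
\begin{equation}
T^2=\hat J_z^2+\hat J_x^2-\sigma_y\hat J_y=\frac{(N+1)^2}{4}-\Big(\hat J_y+\frac{\sigma_y}{2}\Big)^2 .
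\end{equation}
The last square is non-negative, and is at least $1/4$ for even $N$. It follows that
\begin{equation}\label{eq:clone}
\langle x\rangle\geq\frac{N-1}{4},\qquad
\frac{\langle x\rangle}{N}\geq\frac{1}{1+\lambda}\quad(N=2,3),
\end{equation}
where we used $1/(1+\lambda)=(2-\sqrt2)/4<1/6$.
These are the known limits on phase-covariant cloning \cite{bruss,dariano}.

The attenuator transmits each photon independently. Let $B_k(n,t)$ be the probability that at least $k$ out of $n$ photons are transmitted.
Because of the swap, each detector faces each output with probability $1/2$, so that
\begin{equation}\label{eq:CF}
\begin{split}
C(t)&=\tfrac12\textstyle\sum_d\langle B_{k_d}(N-x,t)\rangle,\\
F(t)&=\tfrac12\textstyle\sum_d\langle B_{k_d}(x,t)\rangle .
\end{split}
\end{equation}
The sums run over detectors with $1\leq k_d<\infty$, since the subtraction removes those with $k_d=0$.
For one such threshold $k$, put
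\begin{equation}
S(n)=\int_{t_J}^1 B_k(n,t)\,\frac{dt}{t^2}.
\end{equation}
The function $B_k$ is non-decreasing in $t$, and the integral of $t^{-2}$ over $[t_j,t_{j-1}]$ equals $(1-r)/t_j=(1-r)/(rt_{j-1})$.
The two sums in Eq.~(\ref{eq:W}) are thus lower and upper sums for this integral:
\begin{equation*}
(1-r)\sum_{j=1}^{J}\frac{B_k(n,t_j)}{t_j}\leq S(n)\leq\frac{1-r}{r}\sum_{j=0}^{J-1}\frac{B_k(n,t_j)}{t_j}.
\end{equation*}
If $N=k=1$, then $B_1(1,t)=t$ and the detector contributes exactly $(1-\langle x\rangle-\kappa\langle x\rangle)/2$ to $W$. This is its share of $c_1-\kappa f_1$.
Equation~(\ref{eq:main}) will follow once we show, in every other case, that
\begin{equation}\label{eq:goal}
\langle H(N-x)\rangle\leq\lambda\langle S(x)\rangle ,
\end{equation}
where $H(n)=S(n)-3$ for $n\geq k$ and $H(n)=0$ otherwise.

We need the shape of $S$. Write $\nu=k-1$, so that $S(n)=0$ for $n\leq\nu$.
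An extra photon changes the outcome only if it is transmitted along with exactly $\nu$ others. For $n\geq\nu$, therefore,
\begin{equation}\label{eq:inc}
S(n+1)-S(n)=\int_{t_J}^1\binom{n}{\nu}t^{\nu-1}(1-t)^{n-\nu}\,dt .
\end{equation}
For $\nu=0$ this decreases with $n$.
For $\nu\geq1$ the integrand is $\nu^{-1}\partial_tB_\nu(n,t)$, so the increment equals $[1-B_\nu(n,t_J)]/\nu$. This also decreases with $n$, and never exceeds $1/\nu$.
Thus $S$ is non-decreasing, it is concave on $n\geq\nu$, and
\begin{equation}\label{eq:lin}
S(n)\leq n/\nu-1\qquad(n\geq\nu\geq1).
\end{equation}

We first take a detector that is sensitive to single photons, $k=1$, and use $H\leq S$. The case $N=0$ is trivial.
For $N\geq2$, the function $R(x)=S(x)-xS(N)/N$ is concave on $0\leq x\leq N$ and vanishes at both ends, so it is non-negative.
If $N\geq4$, Eq.~(\ref{eq:clone}) gives $\langle S(x)\rangle\geq 3S(N)/16$. Equation~(\ref{eq:goal}) follows because $S(N-x)\leq S(N)$ and $\lambda>16/3$.
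If $N=2$ or 3, concavity gives $R(N-x)\leq2R(x)$ for every $x$, and hence
\begin{equation}
S(N-x)-\lambda S(x)\leq S(N)\left[1-(1+\lambda)x/N\right].
\end{equation}
The right side has a non-positive average by Eq.~(\ref{eq:clone}).

We next take a blinded detector, $k\geq2$.
By Eq.~(\ref{eq:lin}), $H(n)\leq0$ for $n\leq4\nu$, which settles $N\leq4\nu$.
Otherwise, write $N=4\nu+D$ with $D\geq1$, and let $\alpha=S(N)/(3\nu+D)\leq1/\nu$.
With $z_+=\max(z,0)$, concavity and Eq.~(\ref{eq:clone}) give
\begin{equation}\label{eq:two}
S(x)\geq\alpha(x-\nu)_+,\qquad \langle x-\nu\rangle\geq(D-1)/4 .
\end{equation}
We claim that, for every $x$,
\begin{equation}\label{eq:point}
H(N-x)\leq\lambda\alpha\left[(\nu-x)_+ +(D-1)/4\right].
\end{equation}
For $x\geq D$ the left side is not positive, so let $x<D$.
If $x<\nu$, the left side is at most $S(N)-3\leq\alpha D$, while the right side is at least $\lambda\alpha(D+3)/4\geq\alpha D$.
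If $\nu\leq x<D$, Eq.~(\ref{eq:lin}) gives $S(N-x)\leq2+D/\nu$, so that
\begin{align}
H(N-x)&\leq S(N-x)\left(1-\frac{3}{2+D/\nu}\right)\nonumber\\
&\leq\alpha\,\frac{3\nu+D}{2\nu+D}\,(D-\nu)\leq\frac43\,\alpha(D-1).
\end{align}
As $\lambda>16/3$, this proves Eq.~(\ref{eq:point}).
Averaging it and using both parts of Eq.~(\ref{eq:two}), we find
$\langle H(N-x)\rangle\leq\lambda\alpha\langle(x-\nu)_+\rangle\leq\lambda\langle S(x)\rangle$.
This establishes Eq.~(\ref{eq:goal}), and with it Eq.~(\ref{eq:main}).

Two attacks show what cannot be improved.
First, $\kappa$ tends to $\lambda$ as $r\to1$ and $L\to\infty$, and no smaller value is possible.
Let Eve forward both outputs of an optimal phase-covariant cloner \cite{bruss} and set $q_d(m)=\min(m/2,1)$.
Then $C(t)=t(1-e_*)$ and $F(t)=te_*$ for all $t$, with $e_*=1/(1+\lambda)\approx14.6\%$.
These are the statistics of a single photon with error rate $e_*$, although $c_1=f_1=0$.
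Any lower bound on $c_1-\kappa f_1$ that is computed from $C$ and $F$, and is exact for single photons, must therefore have $1-e_*-\kappa e_*\leq0$, that is, $\kappa\geq\lambda$.

Second, Eq.~(\ref{eq:mono}) cannot simply be dropped.
Suppose that the detectors click only for $m=1$.
Eve measures Alice's photon, then resends one photon in the mode she found and $N-1$ in the orthogonal mode.
In the other basis, each output receives $N/2\pm O(\sqrt N)$ photons.
For any fixed ladder and $N\to\infty$, only the lone photon can cause a click.
The counts are linear in $t$ and free of errors, and Eve knows every bit.
A circuit that vetoes large pulses can thus be harmful.

Having bounded a single gate, we can now treat a run of $M$ gates.
In each, Bob selects a key round at $t=1$ with probability $p_K$, or a test round at $t\in\{0,t_0,\dots,t_J\}$ with probability $p_t>0$.
After the last gate, the users announce their bases, these selections, which rounds clicked, and all test data.
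Alice's raw key consists of her bits in the basis-matched key rounds with at least one click. Bob assigns a random bit to a double click.

Written in terms of unsubtracted probabilities, $W$ is a linear combination in which correct and false clicks at setting $t$ have fixed coefficients $\gamma_t$ and $\gamma'_t$.
A basis-matched test round $i$ receives a score $\Omega_i$, made up of $p_K\gamma_t/p_t$ if the correct detector clicks plus $p_K\gamma'_t/p_t$ if the false one does. All other rounds score zero, so the mean score is $p_KW/2$.
Fix $\omega\in(0,1)$ in advance and put
\begin{equation}
u=-\ln(1-\omega),\qquad \kappa_\omega=u^{-1}\ln(1+\omega\kappa).
\end{equation}
We take $\omega$ small enough that $\kappa_\omega>1$ and that $1+\omega\Omega_i>0$ for every outcome.
The users abort unless
\begin{equation}\label{eq:accept}
\Gamma=u^{-1}\sum_{i=1}^M\ln(1+\omega\Omega_i)\geq\Gamma_0
\end{equation}
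for a preset $\Gamma_0$.
They then correct and verify Bob's string, disclosing at most $\ell_{EC}$ bits including the verdict, and apply a two-universal hash to the raw key padded to length $M$.
Verification with a two-universal hash of $\lceil\log_2(1/\epsilon_{\rm cor})\rceil$ bits makes the protocol $\epsilon_{\rm cor}$-correct.

For $\kappa>1$, let $a(\kappa)$ be the root in $(0,1)$ of $2^a+2^{-\kappa a}=2$.
Our second result is that a final key of length
\begin{equation}\label{eq:key}
\begin{split}
\ell&=\left\lfloor a(\kappa_\omega)K-\ell_{EC}-2\log_2(1/\epsilon)\right\rfloor,\\
K&=\Gamma_0-2u^{-1}\ln(4/\epsilon),
\end{split}
\end{equation}
is $\epsilon$-secret against all attacks in our model.
That is, its trace distance from a uniform key independent of Eve, multiplied by the probability of not aborting, is at most $\epsilon$.

The proof combines Eq.~(\ref{eq:main}) with tagging and phase-error estimation \cite{gllp,koashi}.
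Eve may hold all of Alice's signals from the start and keep a quantum memory throughout.
In a basis-matched key round with $N=1$, the label $d=v\oplus y$ is uniform and independent of Bob's outcome $v$.
We may therefore draw $d$ first, report the corresponding $(m_0,m_1)$ to Eve, and define $y$ once $v$ is measured.
Call such a round \textit{protected} if $k_d=1$.
It is certain to click, and nothing that Eve or the detectors receive during the run depends on $v$.
We can thus store Alice's and Bob's qubits in all protected rounds until the run ends. Every other round is measured as usual.

Imagine measuring each stored pair in the basis conjugate to the announced one. Let $n_+$ pairs agree and $n_-$ disagree.
As nothing else acts on the pairs, we may equally measure each in its own round.
Set $V_i=1$ for agreement, $V_i=-\kappa$ for disagreement, and $V_i=0$ if round $i$ is not protected.
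Condition on all earlier outcomes and on the present $N$, $k_0$ and $k_1$.
The present settings are independent of the resulting state, and the conjugate basis is again uniformly distributed. Hence $V_i$ has mean $p_K(c_1-\kappa f_1)/2$, and by Eq.~(\ref{eq:main}) the mean of $\Omega_i-V_i$ is not positive.
At most one of $\Omega_i$ and $V_i$ is non-zero, so
\begin{equation}
\prod_{i=1}^M\left[1+\omega(\Omega_i-V_i)\right]=e^{u(\Gamma-n_++\kappa_\omega n_-)} .
\end{equation}
Each factor is positive and has conditional mean at most 1, so the product has mean at most 1. Such products are familiar from the analysis of Bell tests \cite{zhang}.
Markov's inequality gives
\begin{equation}\label{eq:markov}
\Pr\left[\Gamma\geq\Gamma_0,\ n_+-\kappa_\omega n_-<K\right]\leq(\epsilon/4)^2 .
\end{equation}

Return to the state with the pairs unmeasured, restricted to runs that satisfy Eq.~(\ref{eq:accept}) and left unnormalised. Give Eve the entire classical record, including Alice's unprotected bits.
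For a record with $n$ protected rounds, let $\mathcal S$ be the set of conjugate-basis error patterns with $n_+-\kappa_\omega n_-\geq K$.
Writing $a=a(\kappa_\omega)$ and summing $2^{a(n_+-\kappa_\omega n_--K)}$ over all patterns, we obtain
\begin{equation}\label{eq:count}
|\mathcal S|\leq\left(2^a+2^{-\kappa_\omega a}\right)^n2^{-aK}=2^{n-aK}.
\end{equation}
A projection that removes weight $w$ changes a state by at most $\sqrt w$ in trace distance. By Eq.~(\ref{eq:markov}), projecting onto $\mathcal S$ for every record costs at most $\epsilon/4$.

We bound Eve's knowledge of the projected state as in Ref.~\cite{bouman}.
For each record, give her a purification, and expand it in orthogonal components of definite error pattern, $|\psi\rangle=\sum_{z\in\mathcal S}|\psi_z\rangle$.
The Cauchy--Schwarz inequality gives $|\psi\rangle\langle\psi|\leq|\mathcal S|\sum_z|\psi_z\rangle\langle\psi_z|$.
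Within each $|\psi_z\rangle$, Bob's conjugate-basis string determines Alice's. Tracing out Bob therefore leaves her qubits diagonal in that basis, so her key-basis outcomes are uniform and independent of Eve.
Eve guesses them with probability at most $|\mathcal S|2^{-n}\langle\psi|\psi\rangle$.
Summing over records and allowing for the disclosed bits, her probability of guessing the raw key is $p_g\leq2^{\ell_{EC}-aK}$.
By the leftover hash lemma \cite{renner,lhl}, the hashed key is within trace distance $\frac12\sqrt{2^\ell p_g}\leq\epsilon/2$ of an ideal one.
Undoing the projection in both the real and the ideal state adds at most $\epsilon/2$, and discarding the runs that fail verification cannot increase the distance. This proves Eq.~(\ref{eq:key}).

To see what this protection costs, consider normal operation.
A single photon gives a click probability that is affine in $t$, whatever the state of the detector.
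Thus $C(t)=tQ(1-e)$ and $F(t)=tQe$, where $Q$ and $e$ are the detection probability and error rate after background subtraction.
Taking $\omega\propto M^{-1/2}$ and $M\to\infty$, with ideal error correction, the key rate per basis-matched key round is
\begin{equation}\label{eq:rate}
a(\kappa)\,Q\left[1-(1+\kappa)e\right]-Q'h(e').
\end{equation}
Here $h$ is the binary entropy, and $Q'$ and $e'$ are the detection probability and error rate including background.
Dark counts and afterpulses are not charged as phase errors.
When they are negligible, the rate is proportional to $Q$, so there is no minimum efficiency.
Table~\ref{tab:rate} evaluates this case.
At an error rate of 1\%, a 29~dB ladder retains over 90\% of the rate $1-2h(e)$ obtained with perfect detectors \cite{shor}.

\begin{table}
\caption{Asymptotic secret bits per sifted click at $e=1\%$, and the largest tolerable error rate, from Eq.~(\ref{eq:rate}) with negligible background. The last row is the rate $1-2h(e)$.}
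\label{tab:rate}
\begin{ruledtabular}
\begin{tabular}{lcccc}
Ladder & Range & $\kappa$ & Rate & Largest $e$\\
\hline
$r=0.5$, $J=10$ & 30~dB & 29.1 & 0.62 & 2.7\%\\
$r=0.8$, $J=30$ & 29~dB & 14.6 & 0.76 & 4.6\%\\
$r=0.9$, $J=90$ & 41~dB & 9.71 & 0.81 & 6.2\%\\
$r\to1$, $L\to\infty$ & $\infty$ & 5.83 & 0.84 & 8.4\%\\
Perfect detectors & -- & -- & 0.84 & 11.0\%\\
\end{tabular}
\end{ruledtabular}
\end{table}

Three idealisations can each be relaxed.
First, Alice may send phase-randomised laser pulses with decoy intensities $\mu\in\{\mu_1,\mu_2,0\}$, $\mu_1>\mu_2>0$, chosen with probabilities $\pi_\mu$.
Let $P(s|\mu)$ be the Poisson probability of emitting $s$ photons, and $P(s)$ its average over $\mu$.
The standard decoy combinations \cite{ma} have the form $g^\pm(s)=\sum_\mu b^\pm_\mu P(s|\mu)$, with $g^\pm(0)=0$ and, for $s\geq1$,
\begin{equation}
g^+(s)=\frac{\mu_2^{s-1}}{s!},\quad
g^-(s)=\frac{\mu_1\mu_2^{s-1}-\mu_2\mu_1^{s-1}}{(\mu_1-\mu_2)\,s!}.
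\end{equation}
They satisfy $g^\pm(1)=1$, and $g^-(s)\leq0\leq g^+(s)$ for $s\neq1$.
Write $W=W_1-W_2$, where $W_1$ is the contribution of the first sum in Eq.~(\ref{eq:W}). Both parts are non-negative for any input, by Eq.~(\ref{eq:mono}).
Multiply the corresponding parts of the score by $P(1)b^-_\mu/\pi_\mu$ and $P(1)b^+_\mu/\pi_\mu$.
Given $s$, which Eve may know, the intensity is independent of all else and can be drawn when the round is scored.
The mean score is then $p_KP(1)[g^-(s)W_1-g^+(s)W_2]/[2P(s)]$, which equals $p_KW/2$ for $s=1$ and is not positive otherwise.
If protected rounds are also required to have $s=1$, the proof of Eq.~(\ref{eq:key}) is unchanged.

Second, the dark setting may leak a transmittance $t_c<t_J$, provided that $N\leq N_{\max}$ and $\zeta=t_c(N_{\max}+1/t_J)<1$.
Attenuate $n$ photons first to $t_J$, leaving $m$, and then by $t_c/t_J$.
Given $m\geq k\geq1$, the mean of $m$ is at most $k+nt_J$, since the photons that follow the $k$th transmitted one are unconstrained.
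Markov's inequality for the second step gives $B_k(n,t_c)\leq\zeta B_k(n,t_J)$.
The leak therefore reduces each $F(t_j)$ by at most a fraction $\zeta$, while its effect on the $C$ terms can only lower $W$.
Dividing the last term of Eq.~(\ref{eq:W}) by $1-\zeta$ restores the inequality in Eq.~(\ref{eq:main}).
Without such a photon-number limit, one may omit the subtraction altogether.
A detector with $k=0$ then adds $[(1-\lambda)(1/t_J-1)-3]/2<0$ to the bracket in Eq.~(\ref{eq:W}), so the inequality survives, but background counts are heavily penalised.

Third, the response need only be roughly monotonic.
Let $\bar q(m)=\max_{m'\leq m}q(m')$, and suppose that $q(m)-q(0)\geq\chi[\bar q(m)-q(0)]$ for a fixed $\chi\in(3/L,1]$.
Then $C$ and $F$ lie between $\chi$ and 1 times their values for the monotonic response $\bar q$.
Replace 3 by $3/\chi$ and $\lambda$ by $\lambda/\chi$ in $W$ and $\kappa$.
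The new bracket in Eq.~(\ref{eq:W}) is at most the old one for $\bar q$, and so is not positive for $N\neq1$.
For $N=1$, only $q(0)\leq q(1)$ matter, so thresholds can be drawn as before. Equations~(\ref{eq:main}) and (\ref{eq:key}) follow.

Other limits remain.
We have not tested Eq.~(\ref{eq:mono}) on a device.
The detectors must respond to, and remember, only the photon number in each gate, and any other light reaching them must be independent of Bob's settings.
Attacks that exploit wavelength or arrival time are therefore outside the proof, as are clicks displaced into an earlier slot \cite{zaitsev} and attacks on the modulators themselves.
The weights in Eq.~(\ref{eq:W}) also grow as $1/t_J$, so a deep ladder needs long runs to approach Table~\ref{tab:rate}, particularly when the background is high.
Equation~(\ref{eq:key}) accounts for this cost, but we have not optimised it. Our optimality statement concerns $\kappa$ and not the key rate.

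The analysis leads to the following criteria for a receiver built from SD detectors.
\begin{itemize}
\item Count every output above the discrimination level as a click, however large it is. Check, after a range of illumination histories, that a brighter probe pulse does not click less often.
\item Swap the detectors at random in every gate, and prevent crosstalk between them within a gate.
\item Choose the attenuation afresh in every gate, from a calibrated ladder with $L>3$. A slowly varied setting could reach Eve through the detector memory.
\item Subtract background counts only if the dark setting is dark at the highest power that can enter.
\item Filter the input down to the modelled modes, and block light between gates.
\item Take the key length from Eq.~(\ref{eq:key}), so that the privacy amplification also covers blinding too brief to trip a monitor.
\end{itemize}

These criteria require a fast attenuator, but no calibration of the detector efficiency, photocurrent or capacitive response.
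The settings recommended in Ref.~\cite{ks} remain useful for a high count rate, but within our model an error in them no longer endangers the key.
Measurement-device-independent QKD \cite{mdi} makes no assumption about the detectors at all, at the price of interfering light from two independent sources. The present scheme keeps a one-way link.
Nothing in the proof is specific to self-differencing, and it applies to any detector that fits the model of Eq.~(\ref{eq:mono}).

In summary, we have proved finite-key security for BB84 with detectors whose thresholds Eve sets and whose memory she reads.
A weighted sum of counts over random attenuations, combined with the limit on cloning, certifies the single-photon clicks at any loss, with an error penalty that approaches the smallest possible.
SD detectors that satisfy the stated model can therefore deliver a secure key whether or not they can be blinded.

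\begin{thebibliography}{99}
\bibitem{bb84} C. H. Bennett and G. Brassard, in \textit{Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing} (Bangalore, 1984), p.~175.
\bibitem{shor} P. W. Shor and J. Preskill, Phys. Rev. Lett. \textbf{85}, 441 (2000).
\bibitem{lydersen10} L. Lydersen \textit{et al.}, Nat. Photonics \textbf{4}, 686 (2010).
\bibitem{lydersen11} L. Lydersen \textit{et al.}, Phys. Rev. A \textbf{84}, 032320 (2011).
\bibitem{yuan07} Z. L. Yuan, B. E. Kardynal, A. W. Sharpe, and A. J. Shields, Appl. Phys. Lett. \textbf{91}, 041114 (2007).
\bibitem{jiang} M.-S. Jiang \textit{et al.}, Phys. Rev. A \textbf{88}, 062335 (2013).
\bibitem{ks} A. Koehler-Sidki, J. F. Dynes, M. Lucamarini, G. L. Roberts, A. W. Sharpe, Z. L. Yuan, and A. J. Shields, Phys. Rev. Applied \textbf{9}, 044027 (2018); arXiv:1712.06520.
\bibitem{ksim} A. Koehler-Sidki \textit{et al.}, Phys. Rev. A \textbf{98}, 022327 (2018); arXiv:1808.01188.
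\bibitem{wu} Z. Wu \textit{et al.}, Opt. Express \textbf{28}, 25574 (2020); arXiv:2002.09146.
\bibitem{gao} B. Gao \textit{et al.}, Phys. Rev. A \textbf{106}, 033713 (2022); arXiv:2205.04177.
\bibitem{tupkary} D. Tupkary, S. Nahar, P. Sinha, and N. L\"utkenhaus, arXiv:2408.17349.
\bibitem{nahar} S. Nahar, D. Tupkary, and N. L\"utkenhaus, Quantum \textbf{10}, 2044 (2026).
\bibitem{navarrete} \'A. Navarrete, M. Pereira, G. Curr\'as-Lorenzo, A. Mizutani, M. Curty, and K. Tamaki, arXiv:2608.09674.
\bibitem{wang} Z. Wang, D. Tupkary, and S. Nahar, arXiv:2508.21486.
\bibitem{meat} D. Tupkary and A. Arqand, arXiv:2611.10817.
\bibitem{zaitsev} K. Zaitsev, V. Bizin, D. Kuzmin, and V. Makarov, arXiv:2603.07538.
\bibitem{maroy} {\O}. Mar{\o}y, V. Makarov, and J. Skaar, Quantum Sci. Technol. \textbf{2}, 044013 (2017); arXiv:1611.07638.
\bibitem{moroder} T. Moroder, M. Curty, and N. L\"utkenhaus, New J. Phys. \textbf{11}, 045008 (2009); arXiv:0811.0027.
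\bibitem{qian} Y.-J. Qian \textit{et al.}, Optica \textbf{6}, 1178 (2019); arXiv:1909.10015.
\bibitem{lim} C. C. W. Lim, N. Walenta, M. Legr\'e, N. Gisin, and H. Zbinden, IEEE J. Sel. Top. Quantum Electron. \textbf{21}, 6601305 (2015); arXiv:1408.6398.
\bibitem{makarov06} V. Makarov, A. Anisimov, and J. Skaar, Phys. Rev. A \textbf{74}, 022313 (2006).
\bibitem{fung} C.-H. F. Fung, K. Tamaki, B. Qi, H.-K. Lo, and X. Ma, Quantum Inf. Comput. \textbf{9}, 131 (2009); arXiv:0802.3788.
\bibitem{gonzalez} P. Gonz\'alez \textit{et al.}, Phys. Rev. A \textbf{92}, 022337 (2015); arXiv:1410.1422.
\bibitem{sajeed} S. Sajeed, A. Huang, S. Sun, F. Xu, V. Makarov, and M. Curty, Phys. Rev. Lett. \textbf{117}, 250505 (2016).
\bibitem{bruss} D. Bru{\ss}, M. Cinchetti, G. M. D'Ariano, and C. Macchiavello, Phys. Rev. A \textbf{62}, 012302 (2000).
\bibitem{dariano} G. M. D'Ariano and C. Macchiavello, Phys. Rev. A \textbf{67}, 042306 (2003).
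\bibitem{gllp} D. Gottesman, H.-K. Lo, N. L\"utkenhaus, and J. Preskill, Quantum Inf. Comput. \textbf{4}, 325 (2004).
\bibitem{koashi} M. Koashi, New J. Phys. \textbf{11}, 045018 (2009).
\bibitem{zhang} Y. Zhang, S. Glancy, and E. Knill, Phys. Rev. A \textbf{84}, 062118 (2011).
\bibitem{bouman} N. J. Bouman and S. Fehr, in \textit{Advances in Cryptology, CRYPTO 2010} (Springer, 2010), p.~724.
\bibitem{renner} R. Renner, Ph.D. thesis, ETH Zurich (2005); arXiv:quant-ph/0512258.
\bibitem{lhl} M. Tomamichel, C. Schaffner, A. Smith, and R. Renner, IEEE Trans. Inf. Theory \textbf{57}, 5524 (2011).
\bibitem{ma} X. Ma, B. Qi, Y. Zhao, and H.-K. Lo, Phys. Rev. A \textbf{72}, 012326 (2005).
\bibitem{mdi} H.-K. Lo, M. Curty, and B. Qi, Phys. Rev. Lett. \textbf{108}, 130503 (2012).
\end{thebibliography}

\end{document}
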